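\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\T}{\mathcal{T}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\U}{\mathfrak{U}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\DeclareMathOperator{\Po}{Po}
\DeclareMathOperator{\Sin}{Sin}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}
\title{Local Limits of Spanning Trees in Graphs of Large Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all local limits of uniform spanning trees of graphs whose minimum degree tends to infinity, with no assumption on regularity or density.
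They are exactly the unimodular one-ended trees whose fringe is a percolation cluster with arbitrarily small parameter.
This class is strictly larger than the one produced by graphons, and it contains trees driven by non-reversible Markov chains.
We give a parallel classification for random graphs with independent edges of vanishing probability.
In both models we determine when two integrable kernels have the same limit, which removes the boundedness and minimum degree assumptions from two theorems of Hladk\'y, Hng and Limbach.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The \emph{uniform spanning tree} of a finite connected graph is a basic model of discrete probability.
Its local geometry is well understood on graphs of large degree that are either regular or dense.
In the regular case there is just one possible limit.
In the dense case the possible limits are indexed by graphons.
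A sequence of sparse irregular graphs has no graphon to serve as an index, and this leaves the problem of which random trees can appear as limits at all.

We solve this problem here.
The answer has a constructive form, in terms of multitype Poisson branching processes, and an intrinsic form that refers only to the law of the limit tree.
One might expect the limit to remember that simple random walk on a graph is reversible, as it does in the dense case.
It turns out that this constraint disappears entirely once the minimum degree is allowed to be sublinear.

The same method classifies the local limits of percolation with vanishing edge probabilities.
It also solves the inverse problem for both models, that is, it describes the pairs of kernels that share a limit.

\subsection{Regular and Dense Graphs}

All graphs are simple and locally finite, and connected rooted graphs are considered up to isomorphism.
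A law $\tau$ is the \emph{local limit} of a sequence of finite random graphs if, for every $r$, the law of the $r$-ball around a uniformly chosen vertex converges to the law of the $r$-ball under $\tau$.
Local limits are \emph{unimodular}: under any isomorphism-invariant rule for sending nonnegative mass between vertices, the root sends and receives the same expected mass \cite{BS,AL}.

Kolchin \cite{Kol} and Grimmett \cite{Gri} showed that the uniform spanning tree of a complete graph converges locally to the Poisson$(1)$ Galton--Watson tree conditioned to survive.
Nachmias and Peres \cite{NP} proved that the limit is the same for all connected regular, or almost regular, graphs of diverging degree.

Hladk\'y, Nachmias and Tran \cite{HNT} treated dense graphs.
A \emph{kernel} is a symmetric Borel function $W:X\times X\to[0,\infty)$, where $X$ is a standard Borel space with a probability measure $\mu$.
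It is a \emph{graphon} if $W\le 1$, and a \emph{step} kernel if it is constant on the rectangles of a finite partition of $X$.
Suppose that $W$ is integrable and that its degree $d_W(x)=\int W(x,y)\,d\mu(y)$ is positive almost everywhere.
Take a ray whose vertices carry types $x_0,x_1,\dots$, where $x_0$ has law $\mu$ and $x_{j+1}$ has density $W(x_j,{\cdot})/d_W(x_j)$ given the earlier types.
From each vertex of the ray grow an independent branching process, in which the children of a particle of type $x$ form a Poisson process with intensity
$$W^\dagger(x,dy)=\frac{W(x,y)}{d_W(y)}\,d\mu(y).$$
Root the result at the start of the ray, forget the types, and call its law $\U(W)$.
It is proved in \cite{HNT} that if connected graphs of growing order converge in the cut distance to such a graphon $W$, then their uniform spanning trees converge locally to $\U(W)$.

Percolation has a similar history.
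Let $\X(W)$ be the law of the Poisson branching process with root type distributed as $\mu$ and intensities $W(x,y)\,d\mu(y)$, again with the types forgotten.
This is the local limit of the inhomogeneous random graph $G(n,W/n)$ of Bollob\'as, Janson and Riordan \cite{BJR} for every integrable $W$.
It is also the local limit of percolation on dense graphs that converge to $W$, by Bollob\'as, Borgs, Chayes and Riordan \cite{BBCR}.

Different kernels may give the same tree, a phenomenon discussed by Bollob\'as and Riordan \cite{BR}.
The closest results to ours are due to Hladk\'y, Hng and Limbach \cite{HHL}.
For kernels of bounded degree they proved that $\X(U)=\X(W)$ exactly when $U$ and $W$ are fractionally isomorphic in the sense of Greb\'ik and Rocha \cite{GR}.
For bounded kernels of positive minimum degree they proved that $\U(U)=\U(W)$ exactly when this holds after the connected components are rescaled.
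The first theorem does not cover kernels with power-law degrees, and the second does not cover all the graphons admitted in \cite{HNT}.

\subsection{Branching Systems}

We use the following replacement for kernels.

\begin{definition}[Branching System]
A \emph{branching system} $K=(X,\mu,K)$ consists of a standard Borel space $X$, a Borel probability measure $\mu$, and a Borel family of finite measures $K(x,{\cdot})$ on $X$.
Its \emph{edge measure} is $\eta_K(dx,dy)=\mu(dx)K(x,dy)$.
The system is \emph{reversible} if $\eta_K$ is symmetric, and \emph{stationary} if the second marginal of $\eta_K$ is $\mu$.
\end{definition}

Start with a root whose type has law $\mu$, and give each particle of type $x$ an independent Poisson process of children with intensity $K(x,{\cdot})$.
The law $\X(K)$ of the resulting rooted tree, without types, is the \emph{Poisson tree} of $K$.
An integrable kernel $W$ is identified with the reversible system $W(x,y)\,d\mu(y)$, while $W^\dagger$ is a stationary system.
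Reversible systems are unbounded versions of the graphops of Backhausz and Szegedy \cite{BSz}.

A \emph{factor map} from $(X,\mu,K)$ to $(X',\mu',K')$ is a Borel map $j:X\to X'$ such that $j_*\mu=\mu'$ and $j_*K(x,{\cdot})=K'(j(x),{\cdot})$ for almost every $x$.
In that case $(j\times j)_*\eta_K=\eta_{K'}$.
In a reversible or stationary system the second marginal of $\eta_K$ vanishes on $\mu$-null sets, so the types in the tree almost surely avoid any given null set.
Such a system may therefore be modified on a null set, and each of its factors has the same Poisson tree.

Two notions about random trees enter the statements.
The \emph{branches} of a rooted tree are the subtrees rooted at the children of its root, and $c(t,s)$ denotes the number of branches of $t$ isomorphic to $s$.
In a one-ended tree, the \emph{parent} of a vertex is its neighbour in the direction of the end.
The \emph{fringe} is the finite subtree formed by the root and its descendants.
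Following Aldous \cite{Ald}, a probability measure $\sigma$ on finite rooted trees is a \emph{fringe law} if
$$\sum_t\sigma(t)c(t,s)=\sigma(s)\quad\text{for every }s.$$
Given such a $\sigma$, let $F_0,F_1,\dots$ be the Markov chain with initial law $\sigma$ that moves from $s$ to $t$ with probability $\sigma(t)c(t,s)/\sigma(s)$.
Identify each $F_j$ with a branch of $F_{j+1}$, and root the union at the root of $F_0$.
This is a one-ended tree with fringe $F_0$, and we write $\Sin(\sigma)$ for its law.

Finally, a law is \emph{infinitely thinnable} if, for every $p\in(0,1)$, it is the law of the cluster of the root in Bernoulli$(p)$ bond percolation on some random rooted graph.

\subsection{Classification of the Limits}

The following theorem is the principal result of the paper.

\begin{theorem}[Limits of Uniform Spanning Trees]\label{th:ust}
For a law $\tau$ on rooted trees, these four conditions are equivalent:
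\begin{enumerate}
\item $\tau$ is the local limit of the uniform spanning trees of finite connected graphs whose minimum degree tends to infinity,
\item $\tau$ is a weak limit of laws $\U(W_n)$, where the $W_n$ are strictly positive step graphons,
\item $\tau=\Sin(\X(K))$ for a stationary branching system $K$,
\item $\tau$ is unimodular and one-ended, and the law of its fringe is infinitely thinnable.
\end{enumerate}
\end{theorem}

Every stationary system can be used in (3), since its Poisson tree is a fringe law by Proposition~\ref{pr:stationary}.
Corollary~\ref{cor:criterion} tells whether a given sequence of graphs has a limit, and identifies it.
For percolation, reversibility takes the place of stationarity.

\begin{theorem}[Limits of Percolation]\label{th:perc}
For a law $\tau$ on connected rooted graphs, these four conditions are equivalent:
\begin{enumerate}
\item $\tau$ is the local limit of finite random graphs with independent edges whose largest edge probability tends to zero,
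\item $\tau$ is a weak limit of laws $\X(W_n)$, where the $W_n$ are step kernels,
\item $\tau=\X(K)$ for a reversible branching system $K$,
\item $\tau$ is unimodular and infinitely thinnable.
\end{enumerate}
\end{theorem}

The thinning conditions are analogues for trees of Mecke's characterization of Cox processes \cite{Mec}.

To state the inverse theorem, put $Kf(x)=\int f(y)K(x,dy)$.
A \emph{Markov operator} from $(Y,\lambda)$ to $(X,\mu)$ is a map of the form $Sg(x)=\E_\gamma(g(y)\mid x)$, where $\gamma$ is a coupling of $\mu$ and $\lambda$.
For an integrable kernel $W$ with positive degrees, let $\mathcal I$ be the $\sigma$-algebra of sets $A$ such that $W=0$ almost everywhere on $A\times(X\setminus A)$, and put
$$W^\circ(x,y)=\frac{W(x,y)}{a_W(x)},\qquad a_W=\E(d_W\mid\mathcal I).$$
We have $a_W(x)=a_W(y)$ for $\eta_W$-almost every $(x,y)$, so $W^\circ$ is again a kernel.
It is obtained by rescaling each component of $W$ to average degree one.
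If $W$ is connected, that is, if $\mathcal I$ is trivial, then $W^\circ=W/\|W\|_1$.

\begin{theorem}[Inverse Theorem]\label{th:inverse}
For reversible branching systems $(X,\mu,K)$ and $(Y,\lambda,L)$, and in particular for integrable kernels, these three conditions are equivalent:
\begin{enumerate}
\item $\X(K)=\X(L)$,
\item $K$ and $L$ have a common factor,
\item some Markov operator $S$ satisfies $KSg=SLg$ almost everywhere for all Borel $g\ge0$.
\end{enumerate}
Moreover, integrable kernels $U$ and $W$ with almost everywhere positive degrees satisfy $\U(U)=\U(W)$ if and only if these conditions hold for $U^\circ$ and $W^\circ$.
\end{theorem}

For graphons, (2) and (3) are among the equivalent descriptions of fractional isomorphism found in \cite{GR}.

Section~\ref{sec:examples} exhibits limits that no kernel produces, and Section~\ref{sec:remarks} contains some consequences and questions.
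Section~\ref{sec:outline} is a guide to the argument.
We study the space of all Poisson trees in Section~\ref{sec:poisson} and compare it with finite graphs in Section~\ref{sec:finite}.
The theorems are deduced in Sections~\ref{sec:proof} and~\ref{sec:inverse}.
Appendix~\ref{app} lists the standard tools that we quote.

We write $\T$ for the Polish space of rooted trees and $\T_r$ for the countable set of those of height at most $r$.
For a Polish space $Y$, the finite Borel measures on $Y$ with the weak topology form a Polish space $\M(Y)$.
If $\Lambda\in\M(\T)$ and $t\in\T_r$, then $|\Lambda|$ is the total mass of $\Lambda$ and $\Lambda[r,t]$ is the mass of the trees whose $r$-ball is $t$.
Convergence in $\M(\T)$ amounts to convergence of all the numbers $\Lambda[r,t]$, $r\ge 0$.

\section{Limits Beyond Kernels}\label{sec:examples}

The examples below use one fact from Proposition~\ref{pr:canonical}.
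Every system $K$ has a factor map $i_K$ onto a \emph{canonical system} that depends only on $\X(K)$.
Like any factor map, it preserves the total mass $K(x,X)$.

\subsection{A non-reversible limit}\label{subsec:cycle}

Let $X=\mathbb Z/3\mathbb Z$ and $\mu=(\frac16,\frac26,\frac36)$, and put
$$K(x,{\cdot})=\frac{\mu(x+1)}{\mu(x)}\,\delta_{x+1}.$$
This system is stationary, so $\tau=\Sin(\X(K))$ is a limit of uniform spanning trees by Theorem~\ref{th:ust}.
The total masses $2,\frac32,\frac13$ are distinct, and hence $i_K$ is injective.
The canonical edge measure is thus carried by a directed triangle, and it is singular to its reversal.
On the other hand, the edge measure of any $W^\dagger$ has the same null sets as its reversal, and this property passes to factors.
Since the fringe of $\U(W)$ has law $\X(W^\dagger)$, see Corollary~\ref{cor:fringeU}, we conclude that $\tau\ne\U(W)$ for every kernel $W$.

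\subsection{A singular limit}

Let $X=[1,2]$ with Lebesgue measure and $K(x,{\cdot})=x\delta_x$.
This system is reversible, and $\X(K)$ is a continuous mixture of Poisson Galton--Watson trees.
Again $i_K$ is injective, so the canonical edge measure lives on the diagonal of an atomless space.
The edge measure of a kernel is absolutely continuous with respect to the product measure, and the same is then true in each factor.
Thus $\X(K)$ satisfies the conditions of Theorem~\ref{th:perc} but is not of the form $\X(W)$.

\section{Remarks and questions}\label{sec:remarks}

Theorem~\ref{th:ust} determines the possible degree distributions of the limits.
A random variable $Z$ is distributed as the root degree in one of them if and only if $Z-1$ is a mixed Poisson variable of mean one.
Necessity follows from (3).
For sufficiency, let $\mu$ be the mixing law on $[0,\infty)$ and use the stationary system $K(x,{\cdot})=x\mu$.

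The new limits appear exactly when the minimum degree ceases to be linear.
Graphs on $n$ vertices with minimum degree at least $cn$ subconverge to a graphon with positive degrees, so they yield only laws $\U(W)$.
In contrast, given any $\delta_n=o(n)$, every law in Theorem~\ref{th:ust} is attained by $n$-vertex graphs of minimum degree at least $\delta_n$.
It suffices to move slowly enough along the sequence of graphons in the proof of (2) $\Rightarrow$ (1).

For graphons, the conditions of Theorem~\ref{th:inverse} are also equivalent to equality of the homomorphism densities of all trees \cite{GR}.
This fails for unbounded kernels, even when all these densities are finite.
Indeed, the tree densities of $W(x,y)=\psi(x)\psi(y)$ are products of moments of $\psi$, whereas $\X(W)$ determines the law of $\psi$.
A lognormal law is not determined by its moments.

\begin{question}
Which laws are local limits of random minimum spanning trees of graphs whose minimum degree tends to infinity?
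\end{question}

\begin{question}
Is there an analogue of Theorem~\ref{th:ust} for determinantal hypertrees in irregular simplicial complexes of large degree?
\end{question}

\section{Outline of the proof}\label{sec:outline}

The central object is a closed set $\D\subseteq\M(\T)$ whose probability measures are precisely the Poisson trees.
It comes with a homeomorphism $\D\to\M(\D)$, which makes it the type space of all the canonical systems.
Theorem~\ref{th:ust} is then proved in a cycle.
\begin{itemize}
\item (1) $\Rightarrow$ (4): the fringe of a uniform spanning tree is close to a Poisson tree whose types are the vertices of the graph (Section~\ref{subsec:ust}). Since $\D$ is closed, so is its limit, and no convergence of the graphs themselves is needed.
\item (4) $\Rightarrow$ (3): infinitely thinnable laws lie in $\D$ (Section~\ref{subsec:perc}), and mass transport forces the canonical system to be stationary (Section~\ref{subsec:rev}).
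\item (3) $\Rightarrow$ (2): we reduce to finitely many types and stack many copies of them in layers of rapidly increasing density. The random walk then almost always moves upwards, and can imitate any Markov chain (Section~\ref{subsec:approx}).
\item (2) $\Rightarrow$ (1): this follows from \cite{HNT} by a diagonal argument.
\end{itemize}
Theorem~\ref{th:perc} follows the same cycle.
Theorem~\ref{th:inverse} rests on the canonical system, together with the mean ergodic theorem, which recovers the degrees of $W^\circ$ from $W^\dagger$.

\section{Poisson trees}\label{sec:poisson}

This section concerns branching systems only; finite graphs enter in the next one.

\subsection{Mixtures of Poisson Laws}

For $\Lambda\in\M(\T)$, let $\Po(\Lambda)$ be the law of the rooted tree whose branches form a Poisson process with intensity $\Lambda$.
For $t\in\T_{r+1}$ we have
\begin{equation}\label{eq:Po}
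\Po(\Lambda)[r+1,t]=e^{-|\Lambda|}\prod_{s\in\T_r}\frac{\Lambda[r,s]^{c(t,s)}}{c(t,s)!}.
\end{equation}
In particular, $\Po$ is continuous.
For a Borel function $\varphi:\T\to[0,1]$, let $G_\varphi(T)$ be the product of $1-\varphi(S)$ over all branches $S$ of $T$.
Then
\begin{equation}\label{eq:pgf}
\int G_\varphi\,d\Po(\Lambda)=e^{-\Lambda(\varphi)},\qquad\text{where }\Lambda(\varphi)=\int\varphi\,d\Lambda.
\end{equation}

The next claim is a form of the classical fact that a Cox process determines its directing measure, see \cite{Kal}.

\begin{claim}\label{cl:laplace}
A finite Borel measure on $\M(\T)^k$ is determined by the integrals of the functions $\exp(-\sum_{j\le k}\Lambda_j(\varphi_j))$, where the $\varphi_j:\T\to[0,\frac12]$ are Borel.
\end{claim}
\begin{proof}
Fix Borel sets $A_1,\dots,A_m\subseteq\T$, and let each $\varphi_j$ be a combination of their indicators with small positive coefficients.
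The given integrals are then the values of the Laplace transform of the vector $(\Lambda_j(A_l))_{j,l}$ on an open subset of the positive orthant.
By analyticity they determine the transform, and therefore the distribution of this vector.
Such vectors generate the Borel $\sigma$-algebra.
\end{proof}

Define the mass-preserving map
$$\Phi:\M(\M(\T))\to\M(\T),\qquad\Phi(m)=\int\Po(\Lambda)\,dm(\Lambda).$$

\begin{proposition}\label{pr:embedding}
The map $\Phi$ is a homeomorphism onto a closed subset of $\M(\T)$.
\end{proposition}
\begin{proof}
It is continuous by \eqref{eq:Po}, and injective by \eqref{eq:pgf} and Claim~\ref{cl:laplace}.
It remains to show that $(m_n)$ has a convergent subsequence whenever $\Phi(m_n)$ converges.
The masses of the $m_n$ are bounded, so by Prokhorov's theorem we only need tightness.

Fix $\varepsilon>0$.
For $j\ge1$ choose a compact set $C_j\subseteq\T$ such that
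$$\Phi(m_n)(\T\setminus C_j)\le\varepsilon2^{-j}(1-e^{-1/j})\quad\text{for all }n.$$
Let $C_j'$ be the closure of the set of branches of trees in $C_j$.
For each $r$ the $r$-balls of its members have bounded size, so $C_j'$ is compact.
If $\Lambda(\T\setminus C_j')>1/j$, then $\Po(\Lambda)(\T\setminus C_j)\ge1-e^{-1/j}$.
Hence the set of such $\Lambda$ has $m_n$-measure at most $\varepsilon2^{-j}$.

The root degree is bounded on $C_1$, so there is an $R$ such that $|\Lambda|>R$ implies $\Po(\Lambda)(\T\setminus C_1)\ge\frac12$.
The set of these $\Lambda$ has $m_n$-measure at most $\varepsilon$.
Thus all but $2\varepsilon$ of the mass of each $m_n$ lies in
$$\{\Lambda:|\Lambda|\le R\text{ and }\Lambda(\T\setminus C_j')\le1/j\text{ for all }j\},$$
which is relatively compact, again by Prokhorov's theorem.
\end{proof}

\subsection{The Space $\D$}

\begin{definition}
Put $\D_0=\M(\T)$, $\D_{n+1}=\Phi(\M(\D_n))$ and $\D=\bigcap_n\D_n$.
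\end{definition}

By induction and Proposition~\ref{pr:embedding}, the sets $\D_n$ are closed and decreasing.
If $\Lambda\in\D$, then the unique measure $\Phi^{-1}(\Lambda)$ is concentrated on every $\D_n$, and therefore on $\D$.
We may thus define a continuous family of finite measures on $\D$ by
$$\K(\Lambda,{\cdot})=\Phi^{-1}(\Lambda).$$
For a probability measure $\sigma\in\D$, the \emph{canonical system} of $\sigma$ is $(\D,\nu_\sigma,\K)$, where $\nu_\sigma=\Phi^{-1}(\sigma)$.
The device of mapping every kernel to one space of iterated measures is due to Greb\'ik and Rocha \cite{GR} in the bounded case.
Here that space is realized inside the space of measures on trees, and no bound on the masses is needed.

For a branching system $K$, let $\tau_x$ be the law of its tree when the root has type $x$.
The branching property says that
\begin{equation}\label{eq:fixed}
\tau_x=\Po(i_K(x)),\qquad\text{where }i_K(x)=\int\tau_y\,K(x,dy).
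\end{equation}
In terms of the functions $g_{r,t}(x)=\tau_x[r,t]$, this reads
\begin{equation}\label{eq:rec}
g_{r+1,t}=e^{-K1}\prod_{s\in\T_r}\frac{(Kg_{r,s})^{c(t,s)}}{c(t,s)!},
\end{equation}
with $g_{0,t}=1$ for the one-vertex tree $t$.
Consequently \eqref{eq:fixed} has only one solution among Borel families of probability measures.

\begin{proposition}\label{pr:canonical}
The Poisson trees of branching systems are exactly the probability measures in $\D$, and in particular they form a closed set.
Each such $\sigma$ is the Poisson tree of its canonical system.
If $\X(K)=\sigma$, then $i_K$ is a factor map from $K$ to the canonical system of $\sigma$.
\end{proposition}
\begin{proof}
By \eqref{eq:fixed},
$$i_K(x)=\Phi\big((i_K)_*K(x,{\cdot})\big)\quad\text{and}\quad\X(K)=\Phi\big((i_K)_*\mu\big).$$
The first identity shows by induction that $i_K$ takes values in every $\D_n$, and then that $(i_K)_*K(x,{\cdot})=\K(i_K(x),{\cdot})$ for all $x$.
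The second shows that $\sigma=\X(K)$ lies in $\D$ and that $(i_K)_*\mu=\nu_\sigma$.

Conversely, we have $\int\Po(\Lambda')\,\K(\Lambda,d\Lambda')=\Lambda$ for $\Lambda\in\D$.
Hence $\tau_\Lambda=\Po(\Lambda)$ solves \eqref{eq:fixed} for $\K$, and the canonical system of any probability measure $\sigma\in\D$ has Poisson tree $\Phi(\nu_\sigma)=\sigma$.
\end{proof}

\subsection{Reversibility and Stationarity}\label{subsec:rev}

Both properties of the canonical system can be read from the tree.

\begin{proposition}\label{pr:reversible}
If a Poisson tree $\sigma$ is unimodular, then its canonical system is reversible.
\end{proposition}
\begin{proof}
Let $\eta$ be the canonical edge measure.
For a neighbour $v$ of the root $o$, let $T_o$ and $T_v$ be the two components left by deleting the edge $ov$, rooted at $o$ and $v$.
For Borel $F:\T^2\to[0,\infty)$, the Mecke equation gives
$$\E_\sigma\sum_{v\sim o}F(T_o,T_v)=\iint F\,d(\Po(\Lambda)\times\Lambda)\,d\nu_\sigma(\Lambda)=\iint F\,d(\Po(\Lambda)\times\Po(\Lambda'))\,d\eta(\Lambda,\Lambda').$$
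By unimodularity, the left side does not change when the arguments of $F$ are exchanged.
Take $F(T,T')=G_{1/2+\varphi}(T)G_{1/2+\psi}(T')$ with $\varphi,\psi:\T\to[0,\frac12]$.
By \eqref{eq:pgf}, the integral
$$\int e^{-\Lambda(\varphi)-\Lambda'(\psi)}\,d\tilde\eta,\qquad\text{where }d\tilde\eta=e^{-(|\Lambda|+|\Lambda'|)/2}\,d\eta,$$
is symmetric in $\varphi$ and $\psi$.
The mass of $\tilde\eta$ is at most $\int|\Lambda|e^{-|\Lambda|/2}\,d\nu_\sigma<\infty$.
By Claim~\ref{cl:laplace} the measure $\tilde\eta$ is symmetric, and hence so is $\eta$.
\end{proof}

For a law $\sigma$ on $\T$, let $b(\sigma)(A)$ be the expected number of branches that belong to $A$.
Thus $\sigma$ is a fringe law exactly when it is carried by finite trees and $b(\sigma)=\sigma$.

\begin{proposition}\label{pr:stationary}
Let $\sigma$ be a Poisson tree.
\begin{enumerate}
\item[(i)] If $b(\sigma)\le\sigma$, then $\sigma$ is carried by finite trees.
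\item[(ii)] If $\sigma=\X(K)$ with $K$ stationary, then $\sigma$ is a fringe law.
\item[(iii)] If $\sigma$ is a fringe law, then its canonical system is stationary.
\item[(iv)] If $\sigma$ is a weak limit of fringe laws, then $b(\sigma)\le\sigma$.
\end{enumerate}
\end{proposition}
\begin{proof}
Note that $b(\sigma)=\int\Lambda\,d\nu_\sigma(\Lambda)$.

{\bf(i)} Let $A$ be the set of infinite trees.
A tree is infinite if and only if one of its branches is.
Therefore
$$\int\Lambda(A)\,d\nu_\sigma=b(\sigma)(A)\le\sigma(A)=\int\big(1-e^{-\Lambda(A)}\big)\,d\nu_\sigma.$$
Since $1-e^{-z}<z$ for $z>0$, we get $\Lambda(A)=0$ almost surely, and so $\sigma(A)=0$.

{\bf(ii)} We have $b(\sigma)=\int\tau_y\,d\eta_K(x,y)=\int\tau_y\,d\mu(y)=\sigma$, and (i) applies.

{\bf(iii)} The second marginal $\nu'$ of the canonical edge measure has mass $|b(\sigma)|=1$ and satisfies $\Phi(\nu')=b(\sigma)=\sigma$.
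Hence $\nu'=\nu_\sigma$.

{\bf(iv)} We have $b(\sigma)[r,s]=\sum_{t\in\T_{r+1}}\sigma[r+1,t]\,c(t,s)$, so Fatou's lemma gives $b(\sigma)[r,s]\le\sigma[r,s]$.
Every open subset of $\T$ is a countable disjoint union of sets defined by prescribing one ball.
The inequality therefore holds on open sets, and by outer regularity on all Borel sets.
\end{proof}

\begin{corollary}\label{cor:fringeU}
Let $W$ be an integrable kernel with almost everywhere positive degrees.
Then $\U(W)$ is one-ended, and its fringe has law $\X(W^\dagger)$.
\end{corollary}
\begin{proof}
The system $W^\dagger$ is stationary, so its tree is almost surely finite for $\mu$-almost every initial type.
The types along the ray have laws that are absolutely continuous with respect to $\mu$.
Hence all the trees attached to the ray are finite.
\end{proof}

\subsection{Finite Approximations}\label{subsec:approx}

We first reduce to finitely many types.

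\begin{proposition}\label{pr:finite}
The Poisson tree of a stationary system is a limit of Poisson trees of stationary systems with finitely many types.
The same holds for reversible systems.
\end{proposition}
\begin{proof}
In the reversible case, first restrict $\eta_K$ to the pairs of types that both satisfy $K(x,X)\le R$.
This preserves reversibility.
The $r$-ball of the tree is finite, so with probability tending to one as $R\to\infty$ it is not affected.
We may thus assume in both cases that the second marginal of $\eta_K$ is at most $R\mu$.
Then $K$ is a bounded operator on $L^1(\mu)$.

Let $\mathcal P_n$ be increasing finite partitions that generate the Borel $\sigma$-algebra, and let $E_n$ be the corresponding conditional expectations.
On the cells of positive measure define $K_n(A,B)=\eta_K(A\times B)/\mu(A)$.
This finite system inherits stationarity or reversibility from $K$.
It acts on $\mathcal P_n$-measurable functions as $E_nKE_n$.
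These operators are uniformly bounded and converge strongly to $K$ on $L^1(\mu)$, by martingale convergence.

Let $g^n_{r,t}$ be the functions in \eqref{eq:rec} for $K_n$, regarded as functions on $X$.
Suppose that $g^n_{r,s}\to g_{r,s}$ in $L^1(\mu)$ for all $s\in\T_r$.
Then $K_ng^n_{r,s}\to Kg_{r,s}$ and $K_n1\to K1$ in $L^1(\mu)$.
By \eqref{eq:rec}, $g^n_{r+1,t}\to g_{r+1,t}$ in measure, and hence in $L^1(\mu)$, as all values lie in $[0,1]$.
Induction on $r$ and integration give $\X(K_n)\to\X(K)$.
\end{proof}

The next construction is the reason why examples such as the one in Section~\ref{subsec:cycle} occur.

\begin{proposition}\label{pr:layers}
For every stationary system $K$ there are strictly positive step graphons $W_n$ such that $\X(W_n^\dagger)\to\X(K)$.
\end{proposition}
\begin{proof}
By Proposition~\ref{pr:finite} we may assume that $X$ is finite and that $\mu$ has full support.
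Fix an integer $\ell\ge2$, and give the point $(x,j)\in X\times\{1,\dots,\ell\}$ the mass $\mu(x)/\ell$.
We call $j$ its layer.
For $\theta\in(0,1)$, let $W'$ be the symmetric function with
$$W'\big((y,j),(x,j+1)\big)=\theta^{\ell-j}\,\frac{K(x,y)}{\mu(y)}\quad(1\le j<\ell),\qquad W'\big((y,\ell),(x,\ell)\big)=1,$$
that vanishes on all other pairs, and put $W=W'+\theta^\ell$.
Multiplying $W$ by a constant makes it a strictly positive step graphon and does not change $W^\dagger$.

Stationarity says that $\sum_x\mu(x)K(x,y)=\mu(y)$.
Therefore, as $\theta\to0$,
$$d_W(y,j)=\frac{\theta^{\ell-j}}{\ell}\,(1+O(\theta))\qquad(1\le j\le\ell).$$
It follows that
$$W^\dagger\big((x,i),(y,j)\big)=W\big((x,i),(y,j)\big)\,\mu(y)\,\theta^{j-\ell}(1+O(\theta))\longrightarrow
\begin{cases}
K(x,y)&\text{if }i=j+1,\\
\mu(y)&\text{if }i=j=\ell,\\
0&\text{otherwise.}
\end{cases}$$
By \eqref{eq:rec}, the Poisson trees converge to that of the limit system.
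In the limit system, a root in a layer $i$ with $r<i<\ell$ produces its first $r$ generations exactly as in $K$.
Hence
$$\lim_{\theta\to0}\big|\X(W^\dagger)[r,t]-\X(K)[r,t]\big|\le\frac{r+1}{\ell}$$
for all $r$ and $t\in\T_r$.
Let $\ell\to\infty$ and choose a diagonal sequence.
\end{proof}

\section{Comparison with finite graphs}\label{sec:finite}

We now approximate percolation clusters and fringes of spanning trees by Poisson trees.
The errors have to be uniform in the expected degrees, which may be arbitrarily large.

\subsection{A Counting Estimate}

Let $K$ be a branching system on a countable set $V$, and fix $v\in V$ and a tree $t\in\T_r$ with $N$ vertices.
For a map $\phi:V(t)\to V$ that sends the root to $v$, put
$$w(\phi)=\prod_{b\text{ a child of }a}K(\phi(a),\phi(b)),\qquad s(\phi)=\sum_{a\text{ of depth }<r}K(\phi(a),V).$$
Iterating \eqref{eq:rec} gives
\begin{equation}\label{eq:sum}
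\tau_v[r,t]=\frac1{|\Aut t|}\sum_\phi w(\phi)e^{-s(\phi)},
\end{equation}
where automorphisms fix the root.
Here $\phi$ records the types of the particles.

\begin{claim}\label{cl:count}
Suppose that $K(u,u')\le\varepsilon\le1/(2N^2)$ for all $u,u'\in V$.
For each injective $\phi$, let $R(\phi)=\prod_j(1-x_j)$ for some numbers $0\le x_j\le N\varepsilon$ with $|\sum_jx_j-s(\phi)|\le N^2\varepsilon$.
Then
$$\bigg|\frac1{|\Aut t|}\sum_{\phi\text{ injective}}w(\phi)R(\phi)-\tau_v[r,t]\bigg|\le C_N\varepsilon,$$
where $C_N$ depends only on $N$.
\end{claim}
\begin{proof}
The non-injective terms of \eqref{eq:sum} add up to the probability that the $r$-ball is $t$ and two of its particles have the same type.
Generate the children of one particle at a time, and stop if more than $N$ particles have appeared.
Consider a step at a particle of type $u$, and let $Z$ be Poisson with mean $k=K(u,V)$.
Some child repeats an earlier type with probability at most $N\varepsilon$.
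By the Mecke equation, the probability that there are at most $N$ children and two of them share a type is at most
$$\sum_{u'}K(u,u')^2\,\Prob(Z\le N)\le\varepsilon k\,\Prob(Z\le N)=\varepsilon\,\E(Z;Z\le N+1)\le(N+1)\varepsilon.$$
There are at most $N$ steps, so the non-injective terms contribute at most $3N^2\varepsilon$.

Now let $\phi$ be injective, and write $s=s(\phi)$ and $\beta=2N^2\varepsilon\le1$.
The inequalities $e^{-x-x^2}\le1-x\le e^{-x}$, valid on $[0,\frac12]$, give $e^{-s-\beta(1+s)}\le R(\phi)\le e^{-s+\beta/2}$.
Thus
$$|R(\phi)-e^{-s}|\le\beta(1+s)e^{-s}\le2\beta e^{-s/2}.$$
Finally, \eqref{eq:sum} for the system $K/2$ shows that $\sum_\phi w(\phi)e^{-s(\phi)/2}\le2^{N-1}|\Aut t|$.
\end{proof}

\subsection{Percolation}\label{subsec:perc}

\begin{proposition}\label{pr:perc}
Join each pair of distinct points $u,u'$ of a countable set $V$ independently with probability $p_{uu'}\le\varepsilon$, where $\sum_{u'}p_{uu'}<\infty$ for all $u$.
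Put $K(u,u')=p_{uu'}$ and $K(u,u)=0$.
Let $B$ be the $r$-ball around $v$, and assume that $\varepsilon\le1/(2N^2)$.
Then
$$|\Prob(B\cong t)-\tau_v[r,t]|\le C_N\varepsilon$$
for every $t\in\T_r$ with $N$ vertices.
Moreover, the probability that $B$ has at most $N$ vertices and contains a cycle is at most $N^2\varepsilon$.
\end{proposition}
\begin{proof}
The probability $\Prob(B\cong t)$ is the normalized sum in Claim~\ref{cl:count}, where $R(\phi)$ is the product of $1-p_e$ over the pairs $e$ that have to be absent.
These are the pairs, other than the images of the edges of $t$, that lie inside the image of $\phi$ or contain the image of a vertex of depth less than $r$.
A pair that does not lie inside the image of $\phi$ contributes equally to $\sum_ep_e$ and to $s(\phi)$.
For each of the remaining $\binom N2$ pairs the contributions differ by at most $2\varepsilon$.
So the claim applies.

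For the last statement, run a breadth-first search from $v$ to depth $r$ that examines only pairs leading to undiscovered vertices.
If $B$ has a cycle, then one of the unexamined pairs of discovered vertices is an edge.
Given the search, each of these pairs is an edge with probability at most $\varepsilon$.
\end{proof}

\begin{corollary}\label{cor:thin}
A law is infinitely thinnable if and only if it is a Poisson tree.
\end{corollary}
\begin{proof}
Thinning a Poisson process multiplies its intensity by $p$.
Hence $\X(K)$ is the law of the root cluster in Bernoulli$(p)$ percolation on a tree with law $\X(K/p)$.

Conversely, let $\sigma$ be infinitely thinnable.
For each $p$ realize the corresponding random rooted graph on a subset of $\mathbb N$.
Take the pairs $(G,v)$ of such a graph and one of its vertices as types, with the law of the rooted graph as the initial law, and put $K_p((G,v),{\cdot})=p\sum_{u\sim v}\delta_{(G,u)}$.
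Apply Proposition~\ref{pr:perc} to each $G$ and average.
As $p\to0$, we find that $\sigma$ is carried by trees and that $\X(K_p)\to\sigma$.
The set of Poisson trees is closed by Proposition~\ref{pr:canonical}.
\end{proof}

\subsection{Spanning Trees}\label{subsec:ust}

In a finite tree we fix a vertex $\rho$ and define parents and descendants by orienting the edges towards $\rho$.
For a vertex $o$ of a finite or one-ended tree, let $F_j$ be the subtree formed by the $j$th ancestor of $o$ and its descendants, provided that this ancestor exists.
The following fact goes back to Aldous \cite{Ald}; we include its short proof.

\begin{proposition}\label{pr:aldous}
Suppose that $o$ is the root of a unimodular one-ended tree, or a uniform vertex of a random tree on a fixed finite set.
Then, for all finite rooted trees $t_0,\dots,t_k$,
\begin{equation}\label{eq:chain}
\Prob(F_0=t_0,\dots,F_k=t_k)=\Prob(F_0=t_k)\prod_{j<k}c(t_{j+1},t_j).
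\end{equation}
In the one-ended case, the law $\sigma$ of $F_0$ is a fringe law and the tree has law $\Sin(\sigma)$.
If the laws of $F_0$ in a sequence of trees of either kind converge to a fringe law $\sigma$, then the laws of the rooted trees converge to $\Sin(\sigma)$.
\end{proposition}
\begin{proof}
Let each vertex that sees $t_0,\dots,t_k$ send unit mass to its $k$th ancestor.
A vertex receives $\prod_{j<k}c(t_{j+1},t_j)$ if its own subtree is $t_k$, and nothing otherwise.
This proves \eqref{eq:chain}.
In the one-ended case, taking $k=1$ and summing over $t_1$ shows that $\sigma$ is a fringe law, and then \eqref{eq:chain} is the law of the chain that defines $\Sin(\sigma)$.

For the last statement, the right sides of \eqref{eq:chain} converge to the corresponding probabilities for $\Sin(\sigma)$, and these sum to one.
So $(F_0,\dots,F_k)$ converges in total variation.
This sequence determines the $k$-ball around $o$.
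\end{proof}

To a finite connected graph $G$ we attach the system $G^\dagger$ on $V(G)$, with the uniform measure, in which $G^\dagger(v,u)=1/\deg u$ for adjacent $u,v$ and $G^\dagger(v,u)=0$ otherwise.
It is stationary.
To compare it with the uniform spanning tree, we view the latter as a conditioned random map, as in the work of Alon \cite{Alo} and Kostochka \cite{Kos}.

\begin{proposition}\label{pr:ustfringe}
Let $G_n$ be finite connected graphs whose minimum degree tends to infinity.
Let $\sigma_n'$ be the law of $F_0$ at a uniform vertex of the uniform spanning tree of $G_n$.
Then $\sigma_n'(t)-\X(G_n^\dagger)(t)\to0$ for every finite rooted tree $t$.
\end{proposition}
\begin{proof}
Let $G=G_n$ have $m$ vertices and minimum degree $\delta$, and let $t$ have $N$ vertices.
Choose a uniform neighbour $f(u)$ of every vertex $u$, independently.
If $v$ is not periodic under $f$, then the vertices whose orbits pass through $v$ form a tree $D_f(v)$ rooted at $v$.
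Let $Y(f)$ be the number of non-periodic $v$ with $D_f(v)\cong t$.

We first compute the mean of $Y$.
Apply Claim~\ref{cl:count} with $K=G^\dagger$, $\varepsilon=1/\delta$ and $r=N$, so that $\tau_v[r,t]=\tau_v(t)$.
The vertex $v$ is counted through an injective $\phi$ when $f$ follows the edges of $t$ towards the root and no other vertex, nor $v$ itself, is mapped into the image $A$ of $\phi$.
This has probability $w(\phi)R(\phi)$, where
$$R(\phi)=\prod_{u\notin A\setminus\{v\}}(1-x_u),\qquad x_u=\frac{|\{a\in A:a\sim u\}|}{\deg u}\le N\varepsilon.$$
The sum of $x_u$ over all vertices is $s(\phi)$, and the product omits fewer than $N$ of them.
The claim gives $|\E Y/m-\X(G^\dagger)(t)|\le C_N/\delta$ for large $\delta$.

Next, let $f'$ differ from $f$ only at $u$.
If $v$ is counted for $f$ but not for $f'$, then $D_f(v)$ contains $u$ or $f'(u)$.
The trees $D_f(v)$ that contain a given vertex are strictly nested, so at most one of them has $N$ vertices.
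By symmetry, $|Y(f)-Y(f')|\le2$.
Theorem~\ref{th:mcd} now yields
$$\Prob(|Y-\E Y|\ge\theta m)\le2e^{-\theta^2m/2}\quad\text{for every }\theta>0.$$

Let $\mathcal E$ be the event that every orbit of $f$ reaches $\rho$.
Given $\mathcal E$, the edges $uf(u)$ with $u\ne\rho$ form a uniform spanning tree.
By Theorem~\ref{th:kos}, we have $\Prob(\mathcal E)\ge e^{-o(m)}$.
Consequently $\E(Y\mid\mathcal E)=\E Y+o(m)$.
On $\mathcal E$, the tree $D_f(v)$ is the subtree of $v$ in the spanning tree for every non-periodic $v$.
The periodic vertices form the path from $f(\rho)$ to $\rho$, and at most one of them has subtree $t$.
Thus $|m\sigma_n'(t)-\E(Y\mid\mathcal E)|\le1$, which completes the proof.
\end{proof}

\begin{corollary}\label{cor:criterion}
Let $G_n$ be finite connected graphs whose minimum degree tends to infinity.
Their uniform spanning trees have a local limit if and only if $\X(G_n^\dagger)$ converges to a law $\sigma$ whose mean root degree is one.
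In that case $\sigma$ is both a Poisson tree and a fringe law, and the local limit is $\Sin(\sigma)$.
\end{corollary}
\begin{proof}
By stationarity, every generation of $\X(G_n^\dagger)$ has expected size one, so these laws are tight.
Let $\sigma$ be their limit along a subsequence.
It is a Poisson tree by Proposition~\ref{pr:canonical}.
By Proposition~\ref{pr:stationary}, it satisfies $b(\sigma)\le\sigma$ and is carried by finite trees.
Finite trees are isolated points of $\T$, so Proposition~\ref{pr:ustfringe} shows that $\sigma_n'\to\sigma$ pointwise along the subsequence, and hence in total variation.

If the mean root degree $|b(\sigma)|$ equals one, then $b(\sigma)=\sigma$.
Proposition~\ref{pr:aldous} then shows that the spanning trees converge to $\Sin(\sigma)$ along the subsequence.
This proves sufficiency.

Suppose now that the spanning trees have a local limit $\tau$, and write $c(t)$ for the root degree of $t$.
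By \eqref{eq:chain} with $k=1$,
$$\sum_{t:\,c(t)>R}\sigma_n'(t)c(t)=\Prob(\text{$o$ has a parent with more than $R$ children}).$$
The size of the $2$-ball around $o$ is tight, so the right side tends to zero as $R\to\infty$, uniformly in $n$.
For $R=0$ it equals $1-1/|V(G_n)|$.
By uniform integrability, every subsequential limit $\sigma$ has mean root degree one.
By the previous paragraph $\tau=\Sin(\sigma)$, so $\sigma$ is the law of the fringe of $\tau$ and does not depend on the subsequence.
\end{proof}

\section{Proofs of Theorems~\ref{th:ust} and~\ref{th:perc}}\label{sec:proof}

It remains to combine the results of the last two sections.

\begin{proof}[Proof of Theorem~\ref{th:ust}]
{\bf(1) $\Rightarrow$ (4).}
The law $\tau$ is unimodular because it is a local limit.
By Corollary~\ref{cor:criterion} it is one-ended and its fringe is a Poisson tree, which is infinitely thinnable by Corollary~\ref{cor:thin}.

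{\bf(4) $\Rightarrow$ (3).}
By Proposition~\ref{pr:aldous}, we have $\tau=\Sin(\sigma)$, where $\sigma$ is the law of the fringe.
This is a Poisson tree by Corollary~\ref{cor:thin}.
Its canonical system is stationary by Proposition~\ref{pr:stationary}~(iii).

{\bf(3) $\Rightarrow$ (2).}
Take the graphons $W_n$ from Proposition~\ref{pr:layers}.
Each $\U(W_n)$ is a local limit by \cite{HNT}, and hence unimodular.
By Corollary~\ref{cor:fringeU} it is one-ended, with fringe $\X(W_n^\dagger)$.
These fringes converge to the fringe law $\X(K)$, so Proposition~\ref{pr:aldous} gives $\U(W_n)\to\Sin(\X(K))$.

{\bf(2) $\Rightarrow$ (1).}
Let $W$ be a strictly positive step graphon.
Almost surely, the dense random graphs sampled from $W$ converge to $W$ in the cut distance, see \cite{Lov}, and are eventually connected with linear minimum degree.
By \cite{HNT}, their uniform spanning trees converge locally to $\U(W)$.
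Apply this to each $W_n$ and choose a diagonal sequence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:perc}]
{\bf(1) $\Rightarrow$ (4).}
Again $\tau$ is unimodular.
Regard the matrices of edge probabilities as branching systems $K_n$ with uniform initial laws.
By Proposition~\ref{pr:perc}, $\tau$ is carried by trees and $\X(K_n)\to\tau$.
Thus $\tau$ is a Poisson tree by Proposition~\ref{pr:canonical}, and Corollary~\ref{cor:thin} applies.

{\bf(4) $\Rightarrow$ (3).}
Combine Corollary~\ref{cor:thin} with Propositions~\ref{pr:canonical} and~\ref{pr:reversible}.

{\bf(3) $\Rightarrow$ (2).}
A reversible system with finitely many types, all of positive mass, is the step kernel $K(x,y)/\mu(y)$.
So this is Proposition~\ref{pr:finite}.

{\bf(2) $\Rightarrow$ (1).}
For a step kernel $W$, the graphs $G(n,W/n)$, with deterministic types in asymptotically correct proportions, converge locally to $\X(W)$.
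This is in \cite{BJR}, and it also follows from Proposition~\ref{pr:perc} and \eqref{eq:rec}.
A diagonal sequence has the local limit $\tau$.
\end{proof}

\section{Proof of Theorem~\ref{th:inverse}}\label{sec:inverse}

Operators are applied here to nonnegative functions, so all integrals make sense.
Reversibility of $K$ means that $\int f\,Kg\,d\mu=\int g\,Kf\,d\mu$ for such functions.

\begin{proof}[Proof of Theorem~\ref{th:inverse}]
{\bf(1) $\Rightarrow$ (2).}
The canonical system is a common factor, by Proposition~\ref{pr:canonical}.

{\bf(2) $\Rightarrow$ (3).}
Let $M$ be the common factor, which is reversible.
Let $J_K$ and $J_L$ be the operators of composition with the two factor maps.
Then $KJ_K=J_KM$ and $LJ_L=J_LM$.
Taking adjoints in the second identity gives $J_L^*L=MJ_L^*$.
The operator $S=J_KJ_L^*$ is the Markov operator of the coupling that is conditionally independent over the factor, and
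$$KS=J_KMJ_L^*=SL.$$

{\bf(3) $\Rightarrow$ (1).}
Let $\gamma$ be the coupling that defines $S$, and put $S^*f(y)=\E_\gamma(f(x)\mid y)$.
Taking adjoints in (3) gives $LS^*=S^*K$.
Call functions $f$ on $X$ and $g$ on $Y$ \emph{matched} if $f(x)=g(y)$ for $\gamma$-almost every $(x,y)$.

We show that if $f$ and $g$ are matched and take values in $[0,1]$, then $Kf$ and $Lg$ are matched.
We have $Sg=f$ and $S^*f=g$.
Hence the finite random variables $\xi=Kf(x)$ and $\zeta=Lg(y)$ satisfy
$$\xi=\E_\gamma(\zeta\mid x)\quad\text{and}\quad\zeta=\E_\gamma(\xi\mid y).$$
Two applications of Jensen's inequality give $\E e^{-\xi}=\E e^{-\zeta}$.
Also $\E(\zeta e^{-\xi})=\E(\xi e^{-\xi})<\infty$.
It follows that the nonnegative variable
$$e^{-\zeta}-e^{-\xi}+e^{-\xi}(\zeta-\xi)$$
has mean zero.
By strict convexity it vanishes only when $\xi=\zeta$, as required.

By \eqref{eq:rec} and induction on $r$, the functions $g_{r,t}$ of the two systems are matched.
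Integrating them gives $\X(K)=\X(L)$.

{\bf Spanning trees.}
The construction of $\U$ makes sense for any reversible system whose degrees $d(x)=K(x,X)$ are positive.
The ray uses the transition probabilities $K(x,dy)/d(x)$, and the attached trees use the intensities $K(x,dy)/d(y)$.
Both are pushed forward by factor maps, and neither changes when $W$ is replaced by $W^\circ$.
So if $U^\circ$ and $W^\circ$ have a common factor, then $\U(U)=\U(W)$.

For the converse, by Corollary~\ref{cor:fringeU} it is enough to show that $\sigma=\X(W^\dagger)$ determines $\X(W^\circ)$.
Write $d=d_W$.
The Markov kernel $Q(x,dy)=W(x,y)\,d\mu(y)/d(x)$ is reversible with respect to the finite measure $\pi=d\cdot\mu$.
For $f\in L^2(\pi)$,
$$\int f\,(f-Qf)\,d\pi=\frac12\int(f(x)-f(y))^2\,d\eta_W(x,y),$$
so the fixed points of $Q$ are the $\mathcal I$-measurable functions.
Note that $W^\dagger f=d\cdot Q(f/d)$ and $1/d\in L^1(\pi)$.
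By Theorem~\ref{th:ergodic},
$$\frac1n\sum_{j<n}(W^\dagger)^j1=d\cdot\frac1n\sum_{j<n}Q^j(1/d)\longrightarrow d\cdot\E_\pi(1/d\mid\mathcal I)=\frac d{a_W}\qquad\text{in }L^1(\mu).$$

Let $i=i_{W^\dagger}$.
Then $(W^\dagger)^j1=(\K^j1)\circ i$ and $i_*\mu=\nu_\sigma$.
Hence $\frac1n\sum_{j<n}\K^j1$ converges in $L^1(\nu_\sigma)$ to a function $H$ that depends only on $\sigma$, and $d/a_W=H\circ i$ almost everywhere.
For almost every $x$ we now have
$$W^\circ(x,y)\,d\mu(y)=\frac{d(y)}{a_W(y)}\,W^\dagger(x,dy)=H(i(y))\,W^\dagger(x,dy).$$
Thus $i$ is a factor map from $W^\circ$ to the system $H(\Lambda')\,\K(\Lambda,d\Lambda')$ on $(\D,\nu_\sigma)$.
That system is determined by $\sigma$, and its Poisson tree is $\X(W^\circ)$.
\end{proof}

\appendix
\section{Standard Tools}\label{app}

We refer to \cite{Kal} for weak convergence of finite measures and to \cite{LP} for Poisson processes.
The \emph{Mecke equation} states that a Poisson process $\Pi$ with finite intensity $\Lambda$ satisfies
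$$\E\sum_{z\in\Pi}F(\Pi-\delta_z,z)=\int\E F(\Pi,z)\,d\Lambda(z)$$
for every measurable $F\ge0$.
Applying it twice gives the analogous formula for pairs of points.

\begin{theorem}[Kostochka \cite{Kos}]\label{th:kos}
There is an absolute constant $C$ such that every connected simple graph on $m$ vertices with minimum degree $\delta\ge2$ has at least
$$\exp\Big(-Cm\frac{\log^2\delta}{\delta}\Big)\prod_u\deg u$$
spanning trees.
\end{theorem}

\begin{theorem}[Bounded Differences \cite{McD}]\label{th:mcd}
Let $Y$ be a function of $m$ independent variables that changes by at most $c$ when one of them is changed.
Then $\Prob(|Y-\E Y|\ge z)\le2\exp(-2z^2/(mc^2))$ for all $z>0$.
\end{theorem}

\begin{theorem}[Mean Ergodic Theorem, see \cite{EFHN}]\label{th:ergodic}
Let $Q$ be a Markov kernel that preserves a finite measure $\pi$.
Then the averages $\frac1n\sum_{j<n}Q^j$ converge strongly on $L^2(\pi)$ to the orthogonal projection onto the fixed space of $Q$, and strongly on $L^1(\pi)$ to the continuous extension of this projection.
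\end{theorem}

\begin{thebibliography}{99}

\bibitem{Ald} D. Aldous, \emph{Asymptotic fringe distributions for general families of random trees}, Ann. Appl. Probab. 1 (1991), 228--266.

\bibitem{AL} D. Aldous and R. Lyons, \emph{Processes on unimodular random networks}, Electron. J. Probab. 12 (2007), 1454--1508.

\bibitem{Alo} N. Alon, \emph{The number of spanning trees in regular graphs}, Random Structures Algorithms 1 (1990), 175--181.

\bibitem{BSz} \'A. Backhausz and B. Szegedy, \emph{Action convergence of operators and graphs}, Canad. J. Math. 74 (2022), 72--121.

\bibitem{BS} I. Benjamini and O. Schramm, \emph{Recurrence of distributional limits of finite planar graphs}, Electron. J. Probab. 6 (2001), no. 23.

\bibitem{BBCR} B. Bollob\'as, C. Borgs, J. Chayes and O. Riordan, \emph{Percolation on dense graph sequences}, Ann. Probab. 38 (2010), 150--183.

\bibitem{BJR} B. Bollob\'as, S. Janson and O. Riordan, \emph{The phase transition in inhomogeneous random graphs}, Random Structures Algorithms 31 (2007), 3--122.

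\bibitem{BR} B. Bollob\'as and O. Riordan, \emph{Sparse graphs: metrics and random models}, Random Structures Algorithms 39 (2011), 1--38.

\bibitem{EFHN} T. Eisner, B. Farkas, M. Haase and R. Nagel, \emph{Operator Theoretic Aspects of Ergodic Theory}, Springer, 2015.

\bibitem{GR} J. Greb\'ik and I. Rocha, \emph{Fractional isomorphism of graphons}, Combinatorica 42 (2022), 365--404.

\bibitem{Gri} G. R. Grimmett, \emph{Random labelled trees and their branching networks}, J. Austral. Math. Soc. Ser. A 30 (1980), 229--237.

\bibitem{HHL} J. Hladk\'y, E. K. Hng and A. M. Limbach, \emph{Graphon branching processes and fractional isomorphism}, arXiv:2408.02528.

\bibitem{HNT} J. Hladk\'y, A. Nachmias and T. Tran, \emph{The local limit of the uniform spanning tree on dense graphs}, J. Stat. Phys. 173 (2018), 502--545.

\bibitem{Kal} O. Kallenberg, \emph{Random Measures, Theory and Applications}, Springer, 2017.

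\bibitem{Kol} V. F. Kolchin, \emph{Branching processes, random trees, and a generalized scheme of arrangements of particles}, Math. Notes 21 (1977), 386--394.

\bibitem{Kos} A. V. Kostochka, \emph{The number of spanning trees in graphs with a given degree sequence}, Random Structures Algorithms 6 (1995), 269--274.

\bibitem{LP} G. Last and M. Penrose, \emph{Lectures on the Poisson Process}, Cambridge University Press, 2017.

\bibitem{Lov} L. Lov\'asz, \emph{Large Networks and Graph Limits}, American Mathematical Society, 2012.

\bibitem{McD} C. McDiarmid, \emph{On the method of bounded differences}, Surveys in Combinatorics, Cambridge University Press, 1989, 148--188.

\bibitem{Mec} J. Mecke, \emph{Eine charakteristische Eigenschaft der doppelt stochastischen Poissonschen Prozesse}, Z. Wahrscheinlichkeitstheorie verw. Gebiete 11 (1968), 74--81.

\bibitem{NP} A. Nachmias and Y. Peres, \emph{The local limit of uniform spanning trees}, Probab. Theory Related Fields 182 (2022), 1133--1161.

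\end{thebibliography}
\end{document}
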